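\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newcommand{\F}{\mathbb{F}_p}

\begin{document}

\title{All the Hamming weights, and their asymptotic frequencies, in the code of the projective plane over $\mathbb{Z}/p\mathbb{Z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_p$ be the $p$-ary code of the projective plane over $\mathbb{Z}/p\mathbb{Z}$. Bagchi found its fourth minimum weight and conjectured a sequence of gaps among the higher weights. For every prime $p\geq 5$ we determine all the weights of $C_p$ and of its dual. Above the minimum weight, $C_p$ has exactly the conjectured gaps. Our main result gives the number of words of weight $n$, up to a factor $1+o(1)$, for every $n$ from $p^{3/2}\sqrt{\log p}$ to the length of the code. The exponent $3/2$ is best possible. Throughout this range almost all words of weight $n$ lie on $(1+o(1))n/p$ concurrent lines, and the weight distribution turns binomial at a sharp threshold, which we locate.
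\end{abstract}

\section{Introduction}

Fix a prime $p$. Let $\pi_p$ be the projective plane over $\F=\mathbb{Z}/p\mathbb{Z}$, let $P$ be its set of points, and put $N=\#(P)=p^2+p+1$. The weight of a function $w:P\to\F$ is the size of its support. The code $C_p$ is the span of the indicator functions of the lines. Its dual $C_p^\perp$ under the standard bilinear form has dimension $\binom{p+1}{2}$ and is a hyperplane of $C_p$ (see \cite{AK}). We write $A_n$ for the number of words of weight $n$ in $C_p$. A {\bf gap} is a maximal interval of integers $n$ in $[1,N]$ with $A_n=0$.

Building on work of Chouinard and of Fack et al., Bagchi \cite{B} proved that for $p\geq5$ the four smallest non-zero weights of $C_p$ are $p+1$, $2p$, $2p+1$ and $3p-3$, and that the words of weight $<3p-3$ are combinations of at most two lines. He conjectured that $[kp+2,(k+1)(p+1-k)-1]$ is a gap for $1\leq k\leq\sqrt{p-2}$, and suggested that there might be sporadic gaps as well. For $p>17$, Sz\H{o}nyi and Weiner \cite{SW} showed that a word of weight $n<\sqrt{p/2}\,(p+1)$ is supported on $\lceil n/(p+1)\rceil$ lines. From this they obtained parts of the conjectured gaps and classified the words of weight at most $\max(3p+1,4p-22)$. Adriaensen, Sz\H{o}nyi and Weiner \cite{ASW} described the words supported on concurrent lines and carried the classification to weight $5p-36$ for $p\geq53$. The preprint \cite{LC} decomposes the words with a given line cover, and applies this in the range of \cite{SW}.

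These results concern small weights. Here we consider the whole range $1\leq n\leq N$. We first decide when $A_n\neq0$.

\begin{Theorem}\label{spec}
Let $p\geq5$ and $2\leq n\leq N$. Write $n=kp+1-t$ with $0\leq t<p$. Then $C_p$ has a word of weight $n$ if and only if $t\leq(k-1)^2$. Thus the gaps of $C_p$ are precisely $[1,p]$ and the intervals $[kp+2,(k+1)(p+1-k)-1]$ with $1\leq k\leq\sqrt{p-2}$.
\end{Theorem}

\begin{Theorem}\label{dual}
Let $p\geq5$ and $1\leq n\leq N$. Write $n=kp-u$ with $0\leq u<p$. Then $C_p^\perp$ has a word of weight $n$ if and only if $u\leq k(k-2)$, with two exceptions: $3p-2$ is not a weight when $p\geq7$, and $3p-1$ is not a weight when $p\geq11$.
\end{Theorem}

Our main theorem says how often each weight occurs. Logarithms are natural.

\begin{Theorem}\label{main}
As $p\to\infty$, uniformly for $p^{3/2}\sqrt{\log p}\leq n\leq N$,
\[
\frac{A_n}{(p-1)^n}\ \sim\ \binom Nn p^{-\binom{p+1}2}+N\sum_{k=2}^{p-1}\binom{p+1}{k}\binom{kp+1}{n}p^{\binom k2-kp}.
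\]
\end{Theorem}

The first term is the binomial law that one expects of a random code with the dimension of $C_p$. The $k$th term of the sum comes from the words on $k$ concurrent lines. The proof also describes a typical word of each weight. Below, ``almost all'' means a proportion tending to $1$ as $p\to\infty$, uniformly in $n$.

\begin{Theorem}\label{typ}
Fix $\varepsilon>0$, put $\lambda=\log\log p/\log p$, and let $p^{3/2}\sqrt{\log p}\leq n\leq N$.
\begin{itemize}
\item[(a)] Almost all words of weight $n$ are supported on $(1+o(1))n/p$ concurrent lines.
\item[(b)] If $N-n\leq(2-\varepsilon)\lambda p^2$, then $A_n\sim\binom Nn(p-1)^np^{-\binom{p+1}2}$, and for almost all words of weight $n$ the support lies on no curve of degree $p-1$.
\item[(c)] If $N-n\geq(2+\varepsilon)\lambda p^2$, then the ratio of $A_n$ to the expression in (b) tends to infinity, and almost all words of weight $n$ are supported on at most $p-1$ concurrent lines.
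\end{itemize}
\end{Theorem}

By Theorem \ref{spec}, $A_n=0$ for some $n\sim p^{3/2}$. So the range in Theorem \ref{main} is optimal apart from the factor $\sqrt{\log p}$. We do not know whether that factor can be replaced by a constant.

We use the fact that the support of a word has the Cayley--Bacharach property for curves of degree $p-1$. Couvreur \cite{Co} used this point of view for the duals of algebraic geometry codes. The Hilbert functions of such sets were studied by Davis \cite{Da} and by Ellia and Peskine \cite{EP}. Lemma \ref{hilb} and the bound $\#(S)\geq K(p+2-K)$ in Lemma \ref{ED} belong to their theory, and the non-existence half of Theorem \ref{spec} follows from it quickly. For Theorem \ref{main} we apply the theory simultaneously to the closure of a support and to its complement. This yields two curves which together cover $P$, and there are few such pairs of curves.

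Section 2 contains these tools, and Section 3 proves Theorems \ref{spec} and \ref{dual}. In Section 4 we count the words on concurrent lines by a sieve. In Section 5 we show that the other words are rare, and prove Theorems \ref{main} and \ref{typ}.

\section{General words of $C_p$}

From now on $p\geq5$. Let $R_d$ be the space of forms of degree $d$ in $\F[x,y,z]$. We fix a coordinate vector for each point, so that forms become functions on $P$. A {\bf curve of degree $d$} is the zero set $Z(F)\subseteq P$ of a non-zero $F\in R_d$. A {\bf $k$-cone} is a union of $k$ distinct concurrent lines. It has $kp+1$ points, and $P$ is the only $(p+1)$-cone. The first lemma collects known facts.

\begin{Lemma}\label{known}
\begin{itemize}
\item[(a)] The ideal of $P$ is generated by $x^py-xy^p$, $y^pz-yz^p$ and $z^px-zx^p$. A non-zero form of degree $p+1$ in this ideal is a product of equations of the $p+1$ lines through some point.
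\item[(b)] $C_p^\perp=R_{p-1}$, and every form of degree $2p-2$ has sum zero over $P$.
\item[(c)] A curve of degree $d$ has at most $dp+1$ points. For $1\leq d\leq p$, equality holds only for $d$-cones.
\item[(d)] A form of degree $a<p$ without linear factors over $\F$ has at most $a(a+p+1)/2$ zeros in $P$.
\end{itemize}
\end{Lemma}

\begin{proof}
For the generators in (a) see \cite{MR}. A non-zero linear combination of them is a determinant with rows $v$, $(x,y,z)$, $(x^p,y^p,z^p)$, and this vanishes on every line through the point $v$.

The code $C_p^\perp$ is spanned by the indicator functions of the complements of lines, which are $(p-1)$th powers of linear forms. Comparing dimensions gives $C_p^\perp=R_{p-1}$. Since $C_p^\perp\subset C_p$, a product of two forms of degree $p-1$ has sum zero, and (b) follows. Part (c) is in \cite{Se}.

It suffices to check (d) for irreducible forms. An absolutely irreducible curve of degree $1<a<p$ has finitely many flexes, so it has at most $a(a+p-1)/2$ affine rational points by St\"ohr and Voloch \cite[Theorem 0.1]{SV}. It has at most $a$ points at infinity. An irreducible form which is not absolutely irreducible has at most $a^2/4$ zeros by B\'ezout's theorem.
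\end{proof}

{\bf Notation:} For non-empty $S\subseteq P$, let $I_d(S)$ be the space of forms in $R_d$ vanishing on $S$, and let $\alpha(S)\leq p+1$ be the least $d$ with $I_d(S)\neq0$. Put
\[
h_d(S)=\dim R_d-\dim I_d(S),\qquad \delta_d(S)=\#(S)-h_d(S),
\]
and $\Delta_d=\Delta_d(S)=h_d(S)-h_{d-1}(S)$, where $h_{-1}=0$. We abbreviate $h_{p-1},\delta_{p-1}$ to $h,\delta$. Also put
\[
H_k=kp-\binom k2,\qquad\text{so that}\quad H_{k+1}-H_k=p-k .
\]
A form of degree $p-1$ vanishing at $p$ points of a line is divisible by the equation of that line. Hence a union of $k\leq p+1$ distinct lines has $h=H_k$.

\begin{Definition}
A {\bf $d$-relation} is a function on $P$ orthogonal to $R_d$. A non-empty set is {\bf $d$-linked} if it is a union of supports of $d$-relations, and {\bf linked} if it is $(p-1)$-linked. A set $S$ is {\bf split} if both $S$ and $S^*:=P\setminus S$ are linked.
\end{Definition}

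The $d$-relations supported in $S$ form a space of dimension $\delta_d(S)$. The $(p-1)$-relations are the words of $C_p$. No form of degree $\leq d$, even over $\overline{\mathbb F}_p$, is non-zero at exactly one point of a $d$-linked set.

The next lemma is classical \cite{Da,EP}. We include a proof valid in our setting.

\begin{Lemma}\label{hilb}
Let $\emptyset\neq S\subseteq P$ and $K=\alpha(S)$.
\begin{itemize}
\item[(a)] $\Delta_i=i+1$ for $i<K$, and $K=\Delta_{K-1}\geq\Delta_K\geq\cdots\geq0$. Also $\sum_i\Delta_i=\#(S)$, so $\#(S)\geq\binom{K+1}2$.
\item[(b)] If $i\geq p$ and $\Delta_i>0$, then $\Delta_{i+1}<\Delta_i$.
\item[(c)] If $S$ is $d$-linked, $K\leq i\leq d$ and $\Delta_i<K$, then $\Delta_{i+1}<\Delta_i$.
\end{itemize}
\end{Lemma}

\begin{proof}
Extend scalars to $\overline{\mathbb F}_p$, which changes no dimension. Take a general line $m$, in particular one missing $P$, with coordinates $\xi,\eta$. Let $V_j$ be the space of restrictions to $m$ of the forms in $I_j(S)$. The kernel of the restriction is isomorphic to $I_{j-1}(S)$, so $\Delta_j=j+1-\dim V_j$.

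For a non-zero space $V$ of binary forms of a given degree, $\dim(\xi V+\eta V)\geq\dim V+1$. This gives (a), since $h_j(S)=\#(S)$ for large $j$. If equality holds, then $V$ consists of the products of one form $g$ with all forms of degree $\dim V-1$. Indeed $V'=\{f:\xi f,\eta f\in V\}$ then has dimension $\dim V-1$. If $V'\neq0$ then $V=\xi V'+\eta V'$, and induction applies to $V'$.

So if $i\geq K$ and $\Delta_{i+1}=\Delta_i=a$, then $V_i$ and $V_{i+1}$ have the same greatest common divisor $g$, of degree $a$. For $i\geq p$, Lemma \ref{known}(a) shows that $V_{i+1}$ has no common zero, so $a=0$. This proves (b) unless $i=p$ and $K=p+1$. In that case $\Delta_{p+1}\leq p-1<\Delta_p$.

For (c), suppose that $\Delta_{i+1}=\Delta_i=a<K$, and let $G$ be the greatest common divisor of $I_i(S)$. The forms in $I_i(S)/G$ have finitely many common zeros, and the general line $m$ avoids them. So $G$ restricts to $g$, and $\deg G=a$. As $a<K$, the set $S'$ of points of $S$ where $G\neq0$ is non-empty. We have $I_j(S)=G\,I_{j-a}(S')$ for $j=i-1,i$. Hence $\Delta_{i-a}(S')=(i-a+1)-\dim V_i=0$, and (a) gives $h_{i-a-1}(S')=\#(S')$. So some form of degree $i-a-1$ is non-zero at exactly one point of $S'$. Its product with $G$ shows that $S$ is not $d$-linked.
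\end{proof}

Let $S$ be $d$-linked with $K=\alpha(S)\leq d+2$, and put $s=K-\Delta_{d+1}$. Since $\delta_d(S)=\sum_{i>d}\Delta_i$ is positive, $0\leq s\leq K-1$. Lemma \ref{hilb} gives
\begin{equation}\label{steps}
0\leq K-\Delta_{d+1-a}\leq\max(s-a,0)\qquad(0\leq a\leq d+2-K).
\end{equation}
Summing, we get
\begin{equation}\label{rank}
h_d(S)=K(d+1)-\binom K2-D,\qquad 0\leq D\leq\binom s2\leq\binom{K-1}2 .
\end{equation}
We call the following numbers the {\bf parameters} of a linked set $S$:
\[
K=\alpha(S),\quad s=K-\Delta_p,\quad D=H_K-h(S),\quad E=Kp+1-\#(S).
\]

\begin{Lemma}\label{ED}
A linked set satisfies $\delta(S)\leq\binom{K-s+1}2$, $0\leq E\leq(K-1)^2$ and $0\leq D\leq\min(E/2,\,4E^2/K^2)$. In particular $\#(S)\geq K(p+2-K)$.
\end{Lemma}

\begin{proof}
The bound on $\delta(S)=\sum_{i\geq p}\Delta_i$ follows from Lemma \ref{hilb}(b), and $E\geq0$ by Lemma \ref{known}(c). By definition,
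\begin{equation}\label{ident}
E-D=\binom K2+1-\delta(S).
\end{equation}
As $\delta(S)\geq1$, (\ref{rank}) gives $E\leq\binom K2+\binom{K-1}2=(K-1)^2$. If $s\leq1$ then $D=0$. Otherwise
\[
E-D\geq\binom K2-\binom{K-s+1}2\geq\frac{(s-1)K}2\geq\binom s2\geq D .
\]
So $D\leq E/2$ and $D\leq(s-1)^2\leq4E^2/K^2$.
\end{proof}

For a split set $S$, we mark the quantities belonging to $S^*$ with a star, and put $r=K+K^*-p-1$. We let $\Phi,\Phi^*$ be non-zero forms of degrees $K,K^*$ vanishing on $S,S^*$ respectively. Their product vanishes on $P$, so $0\leq r\leq\min(K,K^*)$.

\begin{Lemma}\label{split}
A split set satisfies $E+E^*=rp+1$ and $E\geq r(K-2)/4$. In particular $E\geq rK/5$ if $K\geq10$.
\end{Lemma}

\begin{proof}
The equation restates $\#(S)+\#(S^*)=N$. The space $I_{p-1}(S^*)$ consists of the words of $C_p^\perp$ supported in $S$, so
\begin{equation}\label{comp}
\delta(S)-1\leq\dim I_{p-1}(S^*)\leq\delta(S).
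\end{equation}
By Lemma \ref{known}(a),(b), $I_p(S^*)$ embeds in the space of $(p-2)$-relations supported in $S$. That space has dimension $\delta(S)+\Delta_{p-1}\leq\delta(S)+K$. Therefore
\[
\Delta_p^*=p+1-\dim I_p(S^*)+\dim I_{p-1}(S^*)\geq p-K,
\]
that is, $s^*\leq r+1$. Now (\ref{comp}), and (\ref{steps}) for $S^*$, give
\[
\delta(S)-1\leq\sum_{a=1}^{p-K^*}\bigl(p+1-a-\Delta^*_{p-a}\bigr)\leq\sum_{a=1}^{K-r-1}\bigl(K-a-\min(r,a-1)\bigr).
\]
Since $\binom K2=\sum_{a=1}^{K-1}(K-a)$, it follows from (\ref{ident}) that
\[
E\geq\sum_{a=1}^{K-1}\min(r,a-1,K-a)\geq\frac rK\sum_{a=1}^{K-1}\min(a-1,K-a).
\]
The last sum is $\lfloor(K-1)^2/4\rfloor\geq K(K-2)/4$.
\end{proof}

We shall often use that a set with at most $M$ elements has at most $(eM/m)^m$ subsets of size $\leq m$, when $1\leq m\leq M$.

\begin{Lemma}\label{count}
There is an absolute constant $c$ such that, for $10\leq K\leq0.6p$ and $K/5\leq E\leq K^2$, the number of split sets with parameters $K$ and $E$ is at most each of
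\[
\text{\rm(a)}\ \ \binom{p+1}K\Bigl(\frac{cp}K\Bigr)^Ep^{cE^2/K^2},\qquad
\text{\rm(b)}\ \ \Bigl(\frac{cKp}E\Bigr)^Ep^{c(K+E^2/p^2)} .
\]
\end{Lemma}

\begin{proof}
Such a set $S$ is obtained by deleting at most $E$ points from $Z(\Phi)$.

(a) By Lemma \ref{split}, $r\leq5E/K$. For each $r$, Lemma \ref{known}(a) leaves at most $p^{3\binom{r+2}2}$ possibilities for $\Phi\Phi^*$. Up to a scalar, $\Phi$ is a product of at most $K$ of the at most $2(p+1)$ irreducible factors of $\Phi\Phi^*$. This gives at most $(2e(p+1)/K)^K\leq(2e)^{5E}\binom{p+1}K$ choices. The deleted points lie in $Z(\Phi)\cap Z(\Phi^*)$. The two curves cover $P$, so by Lemma \ref{known}(c) they have at most $rp+1\leq6Ep/K$ common points. Hence there are at most $(6ep/K)^E$ choices for the deleted points.

(b) Write $\Phi$ as a product of $K-a$ linear forms and a form of degree $a$ without linear factors. Lemma \ref{known}(c),(d) give $Kp+1-E\leq(K-a)p+1+0.9ap$, so $a\leq10E/p$. Thus there are $p^{O(K+E^2/p^2)}$ choices for $\Phi$, and at most $(e(Kp+1)/E)^E$ for the deleted points.
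\end{proof}

\section{Words of prescribed weight}

\begin{Lemma}\label{low}
If $S$ is linked, $\alpha(S)\geq k\geq1$ and $(k-1)^2<p$, then $\#(S)\geq k(p+2-k)$.
\end{Lemma}

\begin{proof}
If $K=\alpha(S)\leq p+2-k$, use Lemma \ref{ED}. Otherwise $K\geq p+3-k\geq2k-1$, because $p+4\geq(k-1)^2+5\geq3k$. Then $\#(S)\geq\binom{K+1}2\geq kK$.
\end{proof}

\begin{Lemma}\label{exc}
If $n\in\{3p-2,3p-1\}$ and $n<4p-8$, then $n$ is not a weight of $C_p^\perp$.
\end{Lemma}

\begin{proof}
Here $p\geq7$. Suppose that $w\in C_p^\perp$ has weight $n$ and support $S$, and put $K=\alpha(S)$. Since $n>2p+1$, we have $K\geq3$. If $4\leq K\leq p-2$, then $n\geq4p-8$ by Lemma \ref{ED}. If $K\geq p-1$, then $n\geq\binom p2\geq3p$. So $K=3$.

A form of degree $a$ without linear factors has at most $(a-1)(p+1)+1$ zeros, as one sees from the lines through one zero. So a cubic which is not a union of three distinct lines has at most $2p+3<n$ points. Hence $S$ lies on three lines. If they are concurrent, then $w$ is the product of the equations of the other $p-2$ lines through the vertex and one more linear form. Its weight is then $2p$, $3p-3$ or $3p$. If they form a triangle, their union has $\delta=3p-H_3=3$. Then $w$ is a combination of the three lines whose coefficients add up to zero, and its weight is $2p$ or $3p$.
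\end{proof}

\begin{Lemma}\label{diag}
Let $j\geq3$, with $j\geq4$ if $p=5$. For any $c_1,\dots,c_j\in\F^*$, the equation $\sum c_ix_i^2=0$ has a solution with all $x_i\in\F^*$.
\end{Lemma}

\begin{proof}
If $j=3$ and $p\geq7$, the conic has $p+1>6$ points, and at most six have a zero coordinate. If $j=4$ and $p=5$, each term ranges over $\{\pm1\}$ or over $\{\pm2\}$. Either the terms can be made to cancel in pairs, or we use $1+1+1+2=0$ or $2+2+2-1=0$. For larger $j$, put $x_j=ax_{j-1}$ with $a\neq0$ and $c_{j-1}+c_ja^2\neq0$, and use induction.
\end{proof}

\begin{Lemma}\label{exist}
Every $n$ allowed by Theorem \ref{dual} is a weight of $C_p^\perp$.
\end{Lemma}

\begin{proof}
We use the polynomial description of words on concurrent lines (compare \cite{ASW}). Let $U\subseteq\F$ have $k\geq2$ elements, and let $Q(x,y)$ have degree $\leq k-2$ and exactly $u$ zeros in $U\times\F$. Then
\[
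z^{k-1}Q(x/z,y/z)\prod_{a\in\F\setminus U}(x-az)
\]
is a form of degree $p-1$ and weight $kp-u$. The choices $Q=1$ and $Q=y$ give $2p$, $3p$ and $3p-3$.

Let $4\leq k\leq(p-1)/2$ and $0\leq u\leq\min(k(k-2),p-1)$. Write $u=ik+m$ with $0\leq i\leq k-4$ and $0\leq m\leq2k$. Let $U$ consist of $\lfloor m/2\rfloor$ non-zero squares, of $0$ if $m$ is odd, and otherwise of non-squares. Then $y^2-x$ has $m$ zeros in $U\times\F$, and there are $p-m>i$ elements $b$ with $b^2\notin U$. Choose $i$ of them and take $Q=(y^2-x)\prod_b(y-b)$.

Now let $k\geq4$, $(p+1)/2\leq k\leq p$ and $0\leq u\leq2k$. This range includes all $u<p$. Take any $U$ of size $k$. Choose $g_a\in\F$ for $a\in U$, at most one of them zero, so that the equations $y^2=g_a$ have $u$ solutions in all. A function $f$ on $U$ is given by a polynomial of degree $\leq k-2$ exactly when
\[
\sum_{a\in U}f(a)\prod_{b\in U\setminus\{a\}}(a-b)^{-1}=0 .
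\]
By Lemma \ref{diag} we can achieve this with $f(a)=g_ax_a^2$ and all $x_a\neq0$, unless $p=5$, $k=4$ and $u$ is odd. Then take $Q=y^2-f(x)$. For $p=7$ this also yields the weight $3p-1=20$. For $p=5$ it yields $14$ (with $k=4$) and all of $15,\dots,25$ (with $k=5$). The remaining weight $13=31-18$ for $p=5$ is that of a product of four linear forms in general position.

It remains to treat $n=N-m$ with $0\leq m\leq p$. For $m=0$ take $x^{p-1}+y^{p-1}+z^{p-1}$. For $m\geq1$ choose $f:\F\to\F$, with at most one zero, so that $y^2=f(x)$ has $m-1$ solutions. Multiplying one non-zero value by $4$ if necessary, we may assume $\sum_af(a)\neq0$. Then $f$ is a polynomial of degree exactly $p-1$. So $y^2z^{p-3}-z^{p-1}f(x/z)$ has one zero on the line $z=0$, and $m$ zeros in all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
By Lemmas \ref{exc} and \ref{exist}, we need only exclude a word $w\in C_p^\perp$ of weight $n=kp-u$ with $(k-1)^2\leq u<p$. Here $n<k(p+2-k)$, so by Lemma \ref{low} its support $S$ has $\alpha(S)\leq k-1$. But $n\geq(k-1)p+1$. By Lemma \ref{known}(c), $S$ is a $(k-1)$-cone. As $k-1\leq p$, some line meets $S$ in the vertex alone, and this line is not orthogonal to $w$.
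\end{proof}

\begin{proof}[Proof of Theorem \ref{spec}]
A support of size $n>(k-1)p+1$ has $\alpha\geq k$. If $t>(k-1)^2$, then $(k-1)^2<p$ and $n<k(p+2-k)$, contrary to Lemma \ref{low}.

Conversely, if $1\leq t\leq(k-1)^2$, then Theorem \ref{dual} supplies a word unless $n$ is $3p-2$ or $3p-1$. These two are the weights of the combinations of the sides of a triangle with coefficients $(1,1,-1)$ and $(1,-1,2)$. If $t=0$, combine $k$ concurrent lines with non-zero coefficients whose sum is non-zero.
\end{proof}

\section{Words on concurrent lines}

In the rest of the paper $p$ is large and $p^{3/2}\sqrt{\log p}\leq n\leq N$. All estimates are uniform in $n$ and in the other parameters. A quantity is {\bf negligible} if it is at most $\exp(-g(p)n/p)$ for some function $g$ tending to infinity. It stays negligible when multiplied by $p^{O(1)}$ or by $(p/(p-1))^n$.

The {\bf closure} of a word with support $S$ is the set $X$ of common zeros of $I_{p-1}(S)$ in $P$. Since $h(S)=h(X)$, there are $p^{\#(S)-h(X)}$ words supported in $S$. Hence the number of words of weight $n$ with closure $X$ is at most
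\begin{equation}\label{crude}
p^n\omega(X),\qquad\text{where}\quad\omega(X)=\binom{\#(X)}np^{-h(X)} .
\end{equation}
A $k$-cone has $\omega(X)=\omega_k:=\binom{kp+1}np^{-H_k}$. A $p$-cone is never a closure, since it lies on no curve of degree $p-1$. The right side of the formula in Theorem \ref{main} is
\[
\Omega=\omega_{p+1}+N\sum_{k=2}^{p-1}\binom{p+1}k\omega_k ,
\]
the sum of $\omega(X)$ over all $k$-cones with $k\neq p$. Since $\omega_p\leq\omega_{p+1}$, we have $\omega_k\leq\Omega$ for every $k$.

Put $t_k=kp+1-n$, and let $k_0$ be the least $k$ with $t_k\geq0$. Then $k_0^2\geq(1-o(1))p\log p$. Let
\[
\theta_k=100/\log p\quad(k\leq p/4),\qquad\theta_k=(\log p)^{-1/3}\quad(k>p/4).
\]
We call $k$ {\bf tight} if $0\leq t_k\leq\theta_kk^2$. In that case $k\sim n/p$.

\begin{Lemma}\label{tight}
If $k_0\leq k\leq p+1$ and $k$ is not tight, then $\omega_k\leq p^{-10p}\Omega$. If also $k>p/4$, then $\omega_k\leq e^{-p^2}\Omega$.
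\end{Lemma}

\begin{proof}
Put $t=t_k$, so that $k-k_0>t/p-1$. As $\Omega\geq\omega_{k_0}\geq p^{-H_{k_0}}$,
\[
\omega_k/\Omega\leq\binom{kp+1}tp^{-(H_k-H_{k_0})}.
\]
If $k\leq p/4$, then $t\geq99p$. The binomial coefficient is at most $(3kp/t)^t\leq p^{0.51t}$, while $H_k-H_{k_0}\geq\frac34(t-p)\geq0.74t$. If $k>p/4$, the binomial coefficient is at most $2^N$, while $H_k-H_{k_0}\geq\binom{k-k_0}2$ and $k-k_0\geq p(\log p)^{-1/3}/17$.
\end{proof}

For the rest of this section, $k\neq p$ is tight and $X$ is a $k$-cone with vertex $v$ (any point if $X=P$). Call $T\subseteq X$ {\bf spread} if, for each $a\geq1$, every curve of degree $a$ contains at most $ak/4$ points of $T$.

\begin{Lemma}\label{spread}
The proportion of the $t_k$-subsets of $X$ which are not spread is negligible.
\end{Lemma}

\begin{proof}
Write $\theta=\theta_k$. Only the degrees $a\leq4\theta k$ matter. A subset $Y$ of a curve of degree $a$ contains a set $Y_0$ of $h_a(Y)\leq2a^2$ points with $I_a(Y_0)=I_a(Y)$. Choose one curve of degree $a$ through each possible $Y_0$. This gives at most $(2p/a)^{4a^2}$ curves, and every $Y$ lies on one of them. For both definitions of $\theta$ we have $a\log(2p/a)=O(k)$ when $a\leq4\theta k$. So the number of chosen curves is $e^{O(ak)}$.

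Put $m=\lceil ak/4\rceil$. A random $t_k$-subset of $X$ has at least $m$ points on a given curve of degree $a$ with probability at most
\[
\binom{ap+1}m\Bigl(\frac{t_k}{kp+1}\Bigr)^m\leq(12\theta)^{ak/4}.
\]
Since $\theta\to0$, the sum $\sum_{a\geq1}e^{O(ak)}(12\theta)^{ak/4}$ is negligible.
\end{proof}

The next proof uses the Brun--Hooley sieve \cite{FH}, with the lines of the cone as blocks.

\begin{Lemma}\label{sieve}
Let $S$ be an $n$-subset of $X$ such that $T=X\setminus S$ is spread. Then $h(S)=H_k$, and the number of words with support exactly $S$ is $(1+o(1))(p-1)^np^{-H_k}$.
\end{Lemma}

\begin{proof}
Let $T'\subseteq X$. Let $\Pi$ be the product of the equations of the $p+1-k$ lines through $v$ which are not in $X$. If $F\in I_{p-1}(X\setminus T')$, then $F\Pi$ is a $(k-2)$-relation supported in $T'$, by Lemma \ref{known}(b). If this relation is zero, then $F$ vanishes on $X\setminus\{v\}$, and hence on $X$. Therefore
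\[
H_k-h(X\setminus T')\leq\delta_{k-2}(T').
\]
Suppose that the left side is positive and that $\#(T')=o(k^2)$. Let $W$ be the union of the supports of the $(k-2)$-relations supported in $T'$, and put $a=\alpha(W)$. Then $a=o(k)$ by Lemma \ref{hilb}(a). So (\ref{rank}) gives $h_{k-2}(W)\geq a(k-1)-(a-1)^2\geq ak/2$. Thus
\begin{equation}\label{core}
0<H_k-h(X\setminus T')\leq\delta_{k-2}(W)\leq\#(W)-ak/2 .
\end{equation}
For $T'=T$ this is impossible, since $T$ is spread. So $h(S)=H_k$.

Let $w$ be uniformly random among the $p^{n-H_k}$ words supported in $S$. We must show that $w$ has no zero in $S$ with probability $(1+o(1))(1-1/p)^n$. Partition $S$ into sets $S_1,\dots,S_k$ lying on the $k$ lines of $X$. Let $b$ be the least even integer $\geq\log p$. Call $B\subseteq S$ thin if it has at most $b+1$ points in each $S_i$. We claim that
\begin{equation}\label{error}
\sum_{B\text{ thin}}\bigl|\Pr(w|_B=0)-p^{-\#(B)}\bigr|\leq p^{-k/5}.
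\end{equation}

We have $\Pr(w|_B=0)=p^{-\#(B)+H_k-h(S\setminus B)}$. If the term of $B$ is non-zero, then (\ref{core}) applies to $T'=T\cup B$. Since $\#(W\cap T)\leq ak/4$, we get
\[
\#(W\cap B)>ak/4,\qquad\Pr(w|_B=0)\leq p^{-\#(B\setminus W)-ak/4}.
\]
In particular $a\leq4(b+1)$. The thin set $W\cap B$ lies on one of at most $p^{\binom{a+2}2}$ curves of degree $a$. Such a curve contains at most $a$ of the $k$ lines, and meets each of the others in at most $a$ points. So for given $a$ there are at most $p^{O(ab)}2^{ak}$ choices for $W\cap B$. Summing over all choices of $B\setminus W$ as well, we bound the left side of (\ref{error}) by
\[
(1+1/p)^n\sum_{a\geq1}p^{O(ab)}2^{ak}p^{-ak/4}\leq p^{-k/5}.
\]

Now let $z_i$ be the number of zeros of $w$ in $S_i$, and let $y_i$ be the indicator of the event $z_i=0$. Put $y_i^+=\sum_{j\leq b}(-1)^j\binom{z_i}j$ and $f_i=\binom{z_i}{b+1}$. Then $y_i\leq y_i^+\leq y_i+f_i$, and so
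\[
\prod_iy_i^+-\sum_if_i\prod_{j\neq i}y_j^+\ \leq\ \prod_iy_i\ \leq\ \prod_iy_i^+ .
\]
Each of the $k+1$ products on the left is a signed sum of indicators of events $w|_B=0$, over distinct thin sets $B$. Replace $w$ by a uniformly random function on $S$. By (\ref{error}), the expectations of the two bounds change by at most $(k+1)p^{-k/5}$, which is $o((1-1/p)^n)$.

For a random function the $z_i$ are independent, $\mathbb E\,y_i=(1-1/p)^{\#(S_i)}\geq1/4$, and $\mathbb E\,f_i\leq2/(b+1)!=o(1/p)$. So both bounds have expectation $(1+o(1))(1-1/p)^n$.
\end{proof}

\begin{Lemma}\label{cone}
The number of words of weight $n$ with closure $X$ is $(1+o(1))(p-1)^n\omega_k$.
\end{Lemma}

\begin{proof}
As $k\neq p$, $X$ is the common zero set of $I_{p-1}(X)$. So a word with support $S$ has closure $X$ exactly when $S\subseteq X$ and $h(S)=H_k$. By Lemmas \ref{spread} and \ref{sieve}, the sets $S$ with $X\setminus S$ spread give the stated number. The other sets $S$ form a negligible proportion, and each gives at most $p^{n-H_k}$ words with closure $X$.
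\end{proof}

\section{The remaining words}

Call a set {\bf irregular} if it is the closure of a word of weight $n$ and is not a cone. We show that the irregular sets have negligible total $\omega(X)/\Omega$.

\begin{Lemma}\label{irr}
An irregular set $X$ is split, with $k_0\leq K\leq p-1$ and $r\geq1$.
\end{Lemma}

\begin{proof}
Let $X$ be the closure of a word with support $S$. Then $X^*$ is non-empty, and it is the union of the supports of the words in $I_{p-1}(S)$. So $X^*$ is linked and $K\leq p-1$. For $v\in X\setminus S$ we have $\delta(S\cup\{v\})=\delta(S)+1$, so some word supported in $X$ is non-zero at $v$. Thus $X$ is linked. Also $K\geq k_0$, since $\#(X)\geq n$.

If $r=0$, then Lemma \ref{known}(a) shows that $Z(\Phi)$ and $Z(\Phi^*)$ are cones which meet only in a common vertex $v$. Then $Z(\Phi)\setminus\{v\}\subseteq X\subseteq Z(\Phi)$. A closure which contains $p$ points of a line contains the line, so $X$ would be a cone.
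\end{proof}

For an irregular set $X$, write
\[
E=up+u'\quad(0\leq u'<p),\qquad k=K-u,\qquad\gamma=h(X)-H_k .
\]
Then $\#(X)=kp+1-u'$, and $k$ is the least integer with $kp+1\geq\#(X)$. So $k_0\leq k\leq p-1$, and
\begin{equation}\label{gamma}
\gamma=u(p-K)+\binom{u+1}2-D .
\end{equation}
From the identity $\binom{L-1}n=(1-n/L)\binom Ln$ we get
\begin{equation}\label{compare}
\omega(X)\leq\rho_k^{u'}p^{-\gamma}\omega_k\leq p^{-\gamma}\Omega,\qquad\text{where}\quad\rho_k=\frac{t_k}{kp+1}.
\end{equation}

\begin{Lemma}\label{far}
The irregular sets with $E\geq p^2(\log p)^{-1/5}$ have negligible total $\omega(X)/\Omega$.
\end{Lemma}

\begin{proof}
Put $y=s-u$. By Lemma \ref{hilb}(a), $D=\sum_{i=K}^{p-1}(K-\Delta_i)\leq s(p-K)$. So if $y\leq u^2/(4p)$, then (\ref{gamma}) gives $\gamma\geq u^2/4$. Otherwise we use $\#(X)>(k-1)p$ and the bound on $\delta(X)$ in Lemma \ref{ED}:
\[
\gamma=\#(X)-\delta(X)-H_k\geq\binom k2-\binom{k-y+1}2-p\geq\binom{y-1}2-p .
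\]
In both cases $\gamma\geq u^4/(40p^2)\geq p^2(\log p)^{-4/5}/50$. There are at most $2^N$ sets $X$, so (\ref{compare}) completes the proof.
\end{proof}

Call the other irregular sets {\bf close}. A close set has $r(r-2)/4\leq E=o(p^2)$ by Lemma \ref{split}. Hence $r=o(p)$, $E^*=o(p^2)$ and $\min(K,K^*)\leq0.6p$.

\begin{Lemma}\label{small}
The close sets with $K\leq K^*$ have negligible total $\omega(X)/\Omega$.
\end{Lemma}

\begin{proof}
Fix $K$ and $E$, and let $\sigma$ be the sum of $\omega(X)$ over the sets in question with these parameters. We have $k_0\leq K\leq0.6p$ and $K/5\leq E\leq K^2$. So it suffices to prove that $(\sigma/\Omega)^{1/E}=o(1)$. Put $\varphi=E/K^2$. By Lemma \ref{ED}, $D/E\leq\min(1/2,4\varphi)$.

First let $\varphi\leq100/\log p$. Then $p^D$ and $p^{cE^2/K^2}$ are $e^{O(E)}$, and $\binom{p+1}K\leq p^u\binom{p+1}k\leq e^E\binom{p+1}k$. Lemma \ref{count}(a), (\ref{gamma}) and (\ref{compare}) give
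\[
\sigma\leq e^{O(E)}\Bigl(\frac{p^{K/p}}K\Bigr)^{up}\Bigl(\frac{p\rho_k}K\Bigr)^{u'}\binom{p+1}k\omega_k .
\]
Here $p^{K/p}/K=o(1)$, because $\sqrt p\leq K\leq0.6p$. If $k$ is tight, then $p\rho_k/K\leq\theta_k=o(1)$ and $\binom{p+1}k\omega_k\leq\Omega$. If $k$ is not tight, Lemma \ref{tight} gives
\[
\Bigl(\frac{p\rho_k}K\Bigr)^{u'}\binom{p+1}k\omega_k\leq p^p\,2^{p+1}p^{-10p}\Omega\leq p^{-u'}\Omega .
\]
Either way $(\sigma/\Omega)^{1/E}=o(1)$.

Now let $\varphi>100/\log p$. Then $E\geq99p$ and $K\log p\leq E$. By (\ref{gamma}), $\gamma\geq E(1-K/p)-p-D$. So Lemma \ref{count}(b) and (\ref{compare}) give $(\sigma/\Omega)^{1/E}=O(\beta_1\beta_2)$, where
\[
\beta_1=\varphi^{-1}p^{\min(1/2,4\varphi)+p/E},\qquad\beta_2=K^{-1}p^{K/p+cE/p^2}.
\]
We always have $\beta_1=O(\sqrt p)$. Indeed, if $\varphi\leq1/10$ then $\beta_1\leq p^{0.42}\log p$. If $\varphi>1/10$ then $p^{p/E}=O(1)$, since $K^2\geq(1-o(1))p\log p$.

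If $K\leq p/\log p$, then $\beta_2=O(1/K)=o(p^{-1/2})$. If $p/\log p<K\leq p/4$, then $\beta_2\leq p^{-3/4+o(1)}$. Finally, if $K>p/4$, then $\varphi$ and $p/E$ are $o(1)$, so $\beta_1=p^{o(1)}$, while $\beta_2\leq p^{-0.4+o(1)}$. In each case $\beta_1\beta_2=o(1)$.
\end{proof}

\begin{Lemma}\label{large}
The close sets with $K^*<K$ have negligible total $\omega(X)/\Omega$.
\end{Lemma}

\begin{proof}
Write $J=K^*$, so that $J\leq0.6p$ and $K>p/2$. Put $J_0=p\sqrt{\log\log p}/\log p$.

First fix $J\leq J_0$. By Lemma \ref{ED}, $X^*$ is a curve of degree $J$ with at most $(J-1)^2$ points deleted. So there are $p^{O(J^2)}$ choices for $X$. Moreover $\#(X^*)\geq Jp/2$, and by (\ref{comp}) for $X^*$,
\[
H_{p+1}-h(X)=\dim I_{p-1}(X)\leq\delta(X^*)\leq J^2 .
\]
So the sum of $\omega(X)$ over these sets is at most
\[
p^{O(J^2)}\rho_{p+1}^{Jp/2}\omega_{p+1}\leq\exp\bigl(O(Jp\sqrt{\log\log p}\,)\bigr)\,\rho_{p+1}^{Jp/2}\omega_{p+1}.
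\]
If $p+1$ is tight, then $\rho_{p+1}\leq2(\log p)^{-1/3}$, and this bound is at most $(\log p)^{-p/7}\Omega$. If $p+1$ is not tight, it is at most $e^{o(p^2)-p^2}\Omega$ by Lemma \ref{tight}. Both factors are negligible.

Now fix $J>J_0$ and $E^*$. Lemma \ref{split} gives $E^*\geq rJ/5$, so $p=o(E^*\log p)$. Apply Lemma \ref{count} to $X^*$, using (a) if $E^*\leq J^2/\log p$ and (b) otherwise. As $p/J\leq\log p$ and $E^*=o(p^2)$, there are $p^{o(E^*)}$ choices for $X$. It therefore suffices to prove that
\begin{equation}\label{goal}
\omega(X)\leq p^{-E^*/200}\Omega .
\end{equation}

Put $j=p+1-J$, so that $\#(X)=jp+E^*$. By (\ref{comp}),
\[
\delta(X)\leq H_{p+1}-h(X^*)+1=\binom j2+D^*+1 ,
\]
and hence
\begin{equation}\label{hX}
h(X)\geq H_j+E^*-D^*-1 .
\end{equation}
Also $0\leq k-j\leq E^*/p+1$ and $H_k-H_j\leq(k-j)J$. Therefore
\[
\gamma\geq E^*(1-J/p)-D^*-J-1\geq E^*/4-J-1 .
\]
In the last step we used $D^*\leq E^*/2$ if $J\leq p/4$, and $D^*\leq4(E^*/J)^2=o(E^*)$ if $J>p/4$. When $E^*\geq10J$, this gives (\ref{goal}) by (\ref{compare}).

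Finally let $E^*<10J$. Then $r\leq50$ and $p/10\leq E\leq50p+1$. So $E\geq E^*/60$, and $D$ and $D^*$ are bounded by Lemma \ref{ED}. If $\#(X)-n\leq p^{3/2}$, we compare $X$ with a $K$-cone. Here $\rho_K\leq3p^{-1/2}$, so
\[
\omega(X)\leq p^D\rho_K^E\,\omega_K\leq p^{-E/3}\Omega .
\]
If $\#(X)-n>p^{3/2}$, we compare $X$ with a $j$-cone. Here $L/(L-n)\leq2\sqrt p$ for $jp+1\leq L\leq\#(X)$, so (\ref{hX}) gives
\[
\omega(X)\leq(2\sqrt p\,)^{E^*}p^{-E^*+D^*+1}\omega_j\leq p^{-E^*/3}\Omega .
\]
In both cases (\ref{goal}) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Sort the words of weight $n$ by their closures. By (\ref{crude}) and Lemmas \ref{far}--\ref{large}, the number of words with irregular closure is $o((p-1)^n\Omega)$. There are at most $N2^{p+1}$ cones. So by Lemma \ref{tight}, the $k$-cones with $k$ not tight have negligible total $\omega(X)/\Omega$. They contribute $o(\Omega)$ to $\Omega$ and, by (\ref{crude}), $o((p-1)^n\Omega)$ to $A_n$. Summing Lemma \ref{cone} over the remaining cones gives $A_n\sim(p-1)^n\Omega$.
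\end{proof}

\begin{proof}[Proof of Theorem \ref{typ}]
We have just seen that for almost all words of weight $n$ the closure is a $k$-cone with $k$ tight. This gives (a). We have also seen that the proportion of words with closure $P$ is $\omega_{p+1}/\Omega+o(1)$. These are the words whose support lies on no curve of degree $p-1$. So we must show that $\omega_{p+1}/\Omega$ tends to $1$ in (b) and to $0$ in (c).

Put $m=N-n$. Then
\[
\frac{\omega_{p+1-j}}{\omega_{p+1}}=p^{\binom j2}\binom m{jp}\Big/\binom N{jp},
\]
which is zero unless $j\leq m/p$. In (b), for $1\leq j\leq m/p$, this ratio is at most
\[
\bigl(p^{j/(2p)}m/N\bigr)^{jp}\leq\bigl(2\lambda(\log p)^{1-\varepsilon/2}\bigr)^{jp}\leq e^{-jp}.
\]
There are at most $N(p+1)^j$ cones with $p+1-j$ lines, so $\Omega\sim\omega_{p+1}$. In (c), take $j=\lfloor m/p\rfloor\geq(2+\varepsilon)\lambda p-1$. The ratio is at least
\[
\bigl(p^{(j-1)/(2p)}jp/(eN)\bigr)^{jp}\geq\bigl(\lambda(\log p)^{1+\varepsilon/2}/2\bigr)^{jp},
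\]
which tends to infinity. So $\omega_{p+1}=o(\Omega)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ASW} S. Adriaensen, T. Sz\H{o}nyi and Zs. Weiner, Multisets with few special directions and small weight codewords in Desarguesian planes, arXiv:2411.19201.
\bibitem{AK} E. F. Assmus, Jr. and J. D. Key, {\it Designs and their Codes}, Cambridge University Press, 1992.
\bibitem{B} B. Bagchi, The fourth smallest Hamming weight in the code of the projective plane over $\mathbb{Z}/p\mathbb{Z}$, arXiv:1712.07391.
\bibitem{LC} Codewords with prescribed line covers in $\mathrm{PG}(2,p)$, preprint, arXiv:2612.18222.
\bibitem{Co} A. Couvreur, The dual minimum distance of arbitrary-dimensional algebraic-geometric codes, J. Algebra 350 (2012), 84--107.
\bibitem{Da} E. D. Davis, 0-dimensional subschemes of $\mathbb{P}^2$: new application of Castelnuovo's function, Ann. Univ. Ferrara 32 (1986), 93--107.
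\bibitem{EP} Ph. Ellia and Ch. Peskine, Groupes de points de $\mathbb{P}^2$: caract\`ere et position uniforme, in {\it Algebraic Geometry (L'Aquila, 1988)}, Lecture Notes in Math. 1417, Springer, 1990, 111--116.
\bibitem{FH} K. Ford and H. Halberstam, The Brun--Hooley sieve, J. Number Theory 81 (2000), 335--350.
\bibitem{MR} D.-J. Mercier and R. Rolland, Polyn\^omes homog\`enes qui s'annulent sur l'espace projectif $\mathbb{P}^m(\mathbb{F}_q)$, J. Pure Appl. Algebra 124 (1998), 227--240.
\bibitem{Se} J.-P. Serre, Lettre \`a M. Tsfasman, Ast\'erisque 198--200 (1991), 351--353.
\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, Weierstrass points and curves over finite fields, Proc. London Math. Soc. (3) 52 (1986), 1--19.
\bibitem{SW} T. Sz\H{o}nyi and Zs. Weiner, Stability of $k$ mod $p$ multisets and small weight codewords of the code generated by the lines of $\mathrm{PG}(2,q)$, J. Combin. Theory Ser. A 157 (2018), 321--333.
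\end{thebibliography}

\end{document}
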